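# Two-Way Communication without Causal Order

Claude

*Autonomous unpublished manuscript*

### Abstract

We study communication through bipartite process matrices, which connect two quantum laboratories without assuming that either acts first. We show that every such process has a number $p\in[0,1]$ for which the two directions obey the information inequalities of erasure channels with transmission probabilities $p$ and $1-p$. This answers two open questions. First, no process has positive quantum capacity in both directions, which settles a problem of Jia and Costa. Second, for laboratories with $d$-dimensional inputs, the two one-shot classical capacities, and even the two Holevo capacities, sum to at most $\log d$. This proves the bound suggested by Goswami and Costa. For $d\ge4$, it also holds for entangled encodings. We further derive a cut-set bound for entanglement-assisted networks of processes. An example shows that with three laboratories the absence of a causal order does increase communication rates.

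## I. Introduction

Process matrices were introduced by Oreshkov, Costa, and Brukner [1], who showed that quantum theory inside two laboratories is compatible with correlations that no mixture of the two causal orders can produce. Mixtures of ordered processes are called causally separable [1], [2]. In [3], Jia and Costa defined the quantum capacity of a process and proved that a causally separable process has positive quantum capacity in at most one direction. They asked whether other processes permit bidirectional quantum communication. In [4], Goswami and Costa proved that the two one-shot classical capacities of a causally separable process with $d$-dimensional inputs sum to at most $\log d$, and suggested that this might hold for all processes. The recent review [5] lists both questions as open, together with the question of an advantage in multipartite communication.

Several other limits on general processes are known. Brukner [6] bounded the success probability in the game of [1] for restricted operations, and Liu and Chiribella [7] removed the restriction. Ibnouhsein and Grinbaum [8] proposed a mutual information constraint as a principle behind this bound. Milz, Bavaresco, and Chiribella [9] bounded the signalling robustness, and Naik [10] derived linear constraints on correlations from normalization. These works do not give the capacity bounds asked for in [3], [4].

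In this paper, we prove both bounds for every bipartite process. The argument of [3] simulates each direction by an erasure channel, and such a simulation can fail without causal separability. We show that a weaker structure always survives, in which the erasure indicator is replaced by a nonnegative variable with the same mean and no larger second moment. This is enough for the converses. One extension remains incomplete: for entangled encodings with $d=2$ and $d=3$, our classical sum bound exceeds $\log d$ by about $0.17$ and $0.03$ bit, respectively.

Section II describes the model. Section III gives the structure theorem and the capacity bounds, and compares them with earlier results. Section IV contains examples, including the three-party advantage, and Section V concludes.

## II. Model

All Hilbert spaces are finite-dimensional, $d_X$ is the dimension of $X$, $\log$ is binary, and $x^+=\max\{x,0\}$. We write $D(\rho\|\sigma)=\operatorname{tr}\rho(\log\rho-\log\sigma)$ and use standard entropy inequalities from [11]. The Choi matrix of a map $\mathcal N$ is $\sum_{i,j}|i\rangle\langle j|\otimes\mathcal N(|i\rangle\langle j|)$.

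Alice receives a system $A_I$ and emits $A_O$. Bob receives $B_I$ and emits $B_O$. A *process* is an operator $W\ge0$ on $A_IA_OB_IB_O$ such that

$$w(J,J')\triangleq\operatorname{tr}[W(J\otimes J')]=1\tag{1}$$

whenever $J$ and $J'$ are Choi matrices of channels $A_I\to A_O$ and $B_I\to B_O$. Set

$$d_{AB}=\min\{d_{A_O},d_{B_I}\},\qquad d_{BA}=\min\{d_{B_O},d_{A_I}\}.$$

For operators $K:A_I\to A_OE$ and $L:B_I\to B_OE'$, let $|K\rangle\!\rangle=\sum_i|i\rangle\otimes K|i\rangle$ and define the vector

$$[K,L]=(W^{1/2}\otimes\mathbb 1_{EE'})\,|K\rangle\!\rangle|L\rangle\!\rangle .$$

It is bilinear in $K$ and $L$.

An *operation* of Alice is a channel $A'A_I\to A_OA''$ with ancillas $A',A''$ of arbitrary dimension. Take a Stinespring isometry $V:A'A_I\to A_OE$, where $E$ contains $A''$, and put $K_i=V(|i\rangle\otimes\cdot)$ for an orthonormal basis of $A'$. Then $K_i^\dagger K_j=\delta_{ij}\mathbb 1$. An operation of Bob gives operators $L_j$ in the same way. One use of $W$ applies $|i\rangle|j\rangle\mapsto[K_i,L_j]$ and discards everything except $A''B''$. The next lemma restates known consequences of (1) [1], [2], [4].

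*Lemma 1:*

(a) If $K^\dagger K'=0$ and $L^\dagger L'=0$, then $[K,L]\perp[K',L']$.

(b) Each operation of Alice determines a channel $\mathcal N:A'\to B_I$ such that, for all $L,L'$,

$$\langle[K_j,L],[K_i,L']\rangle=\operatorname{tr}\big[\mathcal N(|i\rangle\langle j|)L^\dagger L'\big].\tag{2}$$

When $A''$ is discarded, a use of $W$ amounts to applying $\mathcal N$, applying Bob's operation, and discarding $B_O$.

*Proof:* Call $J$ *null* if $\operatorname{tr}_{A_O}J=0$, let $J_0=\mathbb 1/d_{A_O}$, and use the same terms for Bob. If $J$ is null and Hermitian, then $J_0+\epsilon J$ is the Choi matrix of a channel for small real $\epsilon$. Expanding (1) and extending linearly gives

$$w(J,J_0')=w(J_0,J')=w(J,J')=0$$

for all null $J,J'$. Now $\langle[K,L],[K',L']\rangle=w(J_{K',K},J_{L',L})$, where $J_{K',K}=\operatorname{tr}_E|K'\rangle\!\rangle\langle\!\langle K|$ satisfies $\operatorname{tr}_{A_O}J_{K',K}=(K^\dagger K')^T$. This proves (a).

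The operator $J_{K_i,K_j}-\delta_{ij}J_0$ is null. Hence $w(J_{K_i,K_j},J')$ is a linear function of $\operatorname{tr}_{B_O}J'$, and (2) defines a trace-preserving linear map $\mathcal N$. For an isometry $L$ and operators $X_i$ on $B_I$,

$$\Big\|\sum_i[K_i,LX_i]\Big\|^2=\sum_{i,j}\operatorname{tr}\big[X_i\,\mathcal N(|i\rangle\langle j|)X_j^\dagger\big],\tag{3}$$

so its Choi matrix is positive semidefinite. The last assertion is (2) with $L=L_b$ and $L'=OL_{b'}$, where $O$ is any operator on $B''$. ∎

We call $\mathcal N$ an *induced channel* from Alice to Bob. Channels in the other direction are induced by Bob's operations.

We use the parallel model of [3], [4]. Each party prepares a possibly entangled state of its own $n$ ancillas, applies one operation to each of $n$ copies of $W$, and decodes its $n$ output ancillas jointly. The parties share no other resource. By Lemma 1, a code from Alice to Bob is a code for a product $\mathcal N_1\otimes\cdots\otimes\mathcal N_n$ of induced channels.

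Let $Q_{AB}$ and $C_{AB}$ be the resulting quantum and classical capacities. Let $\chi_{AB}$ be the supremum of the Holevo capacities of the induced channels. It is the capacity with product encodings, and it is at least the one-shot capacity of [4], which also restricts the decoder to product measurements. The quantities $Q_{BA},C_{BA},\chi_{BA}$ are optimized separately, so different operations may be used for the two directions.

## III. Main Results

### A. Structure of bipartite processes

*Definition 1:* Let $p\in[0,1]$ and $q=1-p$. A channel $\mathcal N$ is *$p$-limited*, with reference state $\tau$, if $\mathcal N=\sum_k\mathcal N_k$ for finitely many completely positive maps, and there are numbers $\theta_k\ge0$ with

$$\sum_k\theta_k\mathcal N_k(\cdot)=q\,\tau\operatorname{tr}(\cdot),\qquad\sum_k\theta_k^2\,\mathcal N_k^\dagger(\mathbb 1)\le q\mathbb 1.\tag{4}$$

An erasure channel with transmission probability $p$ satisfies (4) with $\theta$ the indicator of erasure. In general, the numbers $\xi_k=1-\theta_k\le1$ may be negative. They satisfy

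$$\sum_k\xi_k\mathcal N_k^\dagger(\mathbb 1)=p\mathbb 1,\qquad\sum_k\xi_k^2\,\mathcal N_k^\dagger(\mathbb 1)\le p\mathbb 1.\tag{5}$$

Scaling down the $\theta_k$ shows that a $p$-limited channel is $p'$-limited for every $p'\in[p,1]$.

*Theorem 1:* For every bipartite process there is a $p\in[0,1]$ such that all induced channels from Alice to Bob are $p$-limited and all induced channels from Bob to Alice are $(1-p)$-limited.

*Proof:* See Appendix A. ∎

Two lemmas convert this structure into information inequalities.

*Lemma 2:* If $\mathcal N:A'\to B$ is $p$-limited, then for all states $\rho,\sigma$ on $RA'$,

$$D(\mathcal N(\rho)\|\mathcal N(\sigma))\le pD(\rho\|\sigma)+qD(\rho_R\|\sigma_R).\tag{6}$$

For every input state on $RFA'$,

$$I(R;B|F)\le p\,I(R;A'|F).\tag{7}$$

*Proof:* See Appendix B. ∎

Lemma 2 says that $\mathcal N$ is dominated by an erasure channel in the complete less-noisy order. Such comparisons are developed in [12] for classical channels and in [13], [14] for quantum channels. The order is used to prove zero quantum capacity in [15].

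*Lemma 3:* Let $p$ be as in Theorem 1, and let $d=d_{B_I}$. Induced channels from Alice to Bob satisfy the following, where $\tau$ and $\tau_i$ are their reference states.

(a) $I(R;B_I)\le2p\log d_{AB}$ for every input state on $RA'$.

(b) $D(\mathcal N(\rho)\|q\tau+p\mathbb 1/d)\le p\log d$ for every state $\rho$.

(c) For every $s\ge4$ and every joint input state $\rho$,

$$D\Big(\big(\textstyle\bigotimes_{i=1}^n\mathcal N_i\big)(\rho)\,\Big\|\,\bigotimes_{i=1}^n(q\tau_i+p\mathbb 1/s)\Big)\le np\log s.$$

*Proof:* See Appendix C. ∎

### B. Quantum communication

*Theorem 2:* For every bipartite process, with $p$ as in Theorem 1,

$$Q_{AB}\le(2p-1)^+\log d_{AB},\qquad Q_{BA}\le(1-2p)^+\log d_{BA}.$$

In particular, at least one of the two quantum capacities is zero.

*Proof:* We use a standard telescoping argument, as in [16]. Dilate $\mathcal N_i$ to an isometry $A_i'\to B_iE_i$. By the converse for quantum capacity [11], it suffices to bound the coherent information $I_c=H(B^n)-H(E^n)$ for a pure input on $RA'^n$. With $F_i=B_{<i}E_{>i}$ and $F_i'=E_{<i}B_{>i}$,

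$$2I_c=I(R;B^n)-I(R;E^n)=\sum_{i=1}^n\big[I(R;B_i|F_i)-I(R;E_i|F_i)\big].\tag{8}$$

Apply all the isometries except the $i$th. The state on $RF_iF_i'A_i'$ is pure, so

$$x_i\triangleq I(R;A_i'|F_i)=I(R;A_i'|F_i').$$

Let $b_i=I(R;B_i|F_i)$. By (7), $b_i\le px_i$. Also,

$$
\begin{aligned}
I(R;E_i|F_i)&\overset{(a)}{=}x_i-I(R;B_i|E_iF_i)\\
&\overset{(b)}{=}x_i-I(R;B_i|F_i')\\
&\overset{(c)}{\ge}qx_i,
\end{aligned}
$$

where $(a)$ is the chain rule, $(b)$ follows from purity, and $(c)$ is (7).

If $p\le1/2$, every term of (8) is therefore nonpositive. If $p>1/2$, the $i$th term is at most $(1-q/p)b_i$. Lemma 3(a) gives $b_i\le I(RF_i;B_i)\le2p\log d_{AB}$. Thus $I_c\le n(2p-1)^+\log d_{AB}$. The other direction is symmetric. ∎

### C. Classical communication

*Theorem 3:* For every bipartite process, with $p$ as in Theorem 1,

$$\chi_{AB}\le p\log d_{B_I},\qquad\chi_{BA}\le(1-p)\log d_{A_I}.$$

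If $d_{A_I}=d_{B_I}=d$, then $\chi_{AB}+\chi_{BA}\le\log d$ and

$$C_{AB}+C_{BA}\le\begin{cases}\log d,&d\ge4,\\ 2\log(1+d/4),&d=2,3.\end{cases}$$

*Proof:* For any state $\sigma$, the Holevo quantity of an ensemble $\{\beta_m\}$ is at most $\max_mD(\beta_m\|\sigma)$. The bounds on $\chi$ thus follow from Lemma 3(b).

For $C$, take $s=\max\{d,4\}$ and normalize the second argument in Lemma 3(c). The Holevo bound and Fano's inequality give

$$C_{AB}\le p\log s+\log(q+pd/s),\qquad C_{BA}\le q\log s+\log(p+qd/s).$$

By concavity of the logarithm, the sum is at most $\log s+2\log\frac{1+d/s}{2}$, which is the stated bound. ∎

### D. A cut-set bound with entanglement and feedback

Consider now a network in which each link $\{u,v\}$ is a bipartite process. In each of $n$ rounds, every link is used once, one after another. The nodes may share entanglement in advance, keep quantum memory, and adapt their operations. Node $j$ has an independent message of rate $R_{jk}$ for node $k$. Define $d_{uv}$ for each link as in Section II.

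*Theorem 4:* There are numbers $p_{uv}=1-p_{vu}\in[0,1]$, each depending only on the process on its link, such that all achievable rates satisfy

$$\sum_{j\in\mathcal S,\,k\notin\mathcal S}R_{jk}\le\sum_{\substack{\text{links }\{u,v\}\\u\in\mathcal S,\ v\notin\mathcal S}}2p_{uv}\log d_{uv}$$

for every set of nodes $\mathcal S$.

*Proof:* Take $p_{uv}$ from Theorem 1. We combine the cut-set argument [17] with the feedback converse of [18]. Let $M$ be a copy of the messages crossing from $\mathcal S$ to its complement, and let $Y$ comprise all registers held outside $\mathcal S$. Initially $I(M;Y)=0$. Local processing, and uses of links that do not cross the cut, cannot increase this quantity.

For a crossing link, Lemma 1(b) shows that the new $Y$ is obtained by processing the old $Y$ and the output $B_I$ of an induced channel. By Lemma 3(a), the increase is at most

$$I(M;B_I|Y)\le I(MY;B_I)\le2p_{uv}\log d_{uv}.$$

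Summing over all uses and applying Fano's inequality completes the proof. ∎

### E. Comparison with known bounds

Suppose $W=\lambda W^{A\prec B}+(1-\lambda)W^{B\prec A}$ is causally separable. Each induced channel from Alice to Bob is then constant with probability $1-\lambda$, and each reverse channel is constant with probability $\lambda$. Theorem 1 holds with $p=\lambda$ and $\theta_k\in\{0,1\}$, and Theorems 2 and 3 give the converses of [3, Theorem 1] and [4, Theorem 4].

For general processes, let $t_{AB}$ be the supremum of $\frac12\|\mathcal N(\rho_0)-\mathcal N(\rho_1)\|_1$ over induced channels from Alice to Bob and input states. Define $t_{BA}$ likewise.

*Proposition 1:* We have $t_{AB}^2\le p$ and $t_{BA}^2\le1-p$. If the operations encode bits $M_A$ and $M_B$, then $I(M_A;B_I)+I(M_B;A_I)\le1$, even when different operations are used for the two directions.

*Proof:* By (4), $\mathcal N(\rho)-q\tau=\sum_k\xi_k\mathcal N_k(\rho)$. By (5) and the Cauchy–Schwarz inequality, this operator has trace norm at most $\sqrt p$, which gives the first claim. By (7), $I(M_A;B_I)\le pH(M_A)$ and $I(M_B;A_I)\le(1-p)H(M_B)$. ∎

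The first claim recovers the circular boundary found in [7] for the game of [1]. The second is an inequality of the kind proposed as a principle in [8].

## IV. Examples

### A. Random order

With probability $p$, let Alice receive an erasure flag and let her $d$-dimensional output be delivered to Bob. With probability $1-p$, exchange the roles. Here $d_{AB}=d_{BA}=d$.

If both parties emit their ancillas and keep their inputs, the two directions are erasure channels. Their quantum capacities are $(2p-1)^+\log d$ and $(1-2p)^+\log d$. Their entanglement-assisted capacities are $2p\log d$ and $2(1-p)\log d$ [11], and these two rates are achieved simultaneously using independent entanglement. Thus Theorem 2, and Theorem 4 for one link, are tight for every $p$ and $d$.

### B. A process with no erasure simulation

For qubits and $0<\phi<\pi/2$, consider the process [1], [6]

$$W=\tfrac14\big(\mathbb 1+\cos\phi\;\sigma_z^{A_O}\sigma_z^{B_I}+\sin\phi\;\sigma_z^{A_I}\sigma_x^{B_I}\sigma_z^{B_O}\big).$$

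If Alice emits $|a\rangle$, Bob receives $(\mathbb 1+(-1)^a\cos\phi\,\sigma_z)/2$. If Bob measures $\sigma_x$, obtains $(-1)^r$, and emits $|b\oplus r\rangle$, Alice receives $(\mathbb 1+(-1)^b\sin\phi\,\sigma_z)/2$. Proposition 1 therefore forces $p=\cos^2\phi$.

A simulation by erasure channels with complementary transmission probabilities would require $t_{AB}+t_{BA}\le1$. Here the sum is $\cos\phi+\sin\phi>1$. Hence Theorem 1 would be false if the $\theta_k$ were restricted to $\{0,1\}$.

### C. Three parties

Consider three laboratories with qubit inputs in the parallel model. Each has an independent message of rate $R$, which both of the others must decode. The Araújo–Feix/Baumeler–Wolf process [19] is the valid diagonal process that maps the emitted bits $(a,b,c)$ to the received bits

$$(x_A,x_B,x_C)=(\bar bc,\ \bar ca,\ \bar ab).$$

*Theorem 5:* This process achieves every rate $R<\frac12h(\frac14)\approx0.4056$, where $h$ is the binary entropy. Every causally separable process with qubit inputs requires $R\le1/3$.

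*Proof:*

**Achievability.** Each party emits a codeword from an independent uniform random binary codebook. Alice sees the multiple-access channel $x_A=\bar bc$, for which

$$H(x_A|b)=H(x_A|c)=\tfrac12,\qquad H(x_A)=h(\tfrac14).$$

By the multiple-access coding theorem [17], her expected error probability vanishes if $R<\frac12$ and $2R<h(\frac14)$. The other receivers are symmetric, and a union bound gives one code that works for all three.

**Converse.** A causally separable process is a mixture $\sum_k\lambda_kW_k$ of processes such that, in $W_k$, the others cannot signal to party $k$ [20]. Choose $k$ with $\lambda=\lambda_k\ge1/3$. The proof of Lemma 1(b) applies to the other two operations jointly. It gives a channel from their ancillas to the input of party $k$, of the form $\lambda\tau\operatorname{tr}(\cdot)+(1-\lambda)\mathcal N'$ with $\mathcal N'$ a channel.

Expand a product of $n$ such channels according to which positions are constant. By joint convexity, every output state $\beta$ satisfies

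$$D\big(\beta\,\big\|\,(\lambda\tau+(1-\lambda)\mathbb 1/2)^{\otimes n}\big)\le n(1-\lambda).$$

The Holevo bound and Fano's inequality give $2R\le1-\lambda\le2/3$. ∎

## V. Conclusion

We showed that every bipartite process divides its signalling between the two directions according to a single number $p$, although it need not be a mixture of ordered processes. In the model of [3], [4], this rules out bidirectional quantum communication and limits the sum of the Holevo capacities to $\log d$. With three parties, a process without causal order can outperform all causally separable ones. We leave open whether $C_{AB}+C_{BA}\le\log d$ holds for entangled encodings when $d=2$ or $3$.

## Appendix A
## Proof of Theorem 1

We first give a criterion for Definition 1. Its proof applies the reverse test construction of [21] to Choi matrices.

*Lemma 4:* Let $\mathcal N:A'\to B$ have Choi matrix $\Gamma>0$. Suppose that $\Lambda\ge0$ acts on $B$, $\operatorname{tr}\Lambda=q\in(0,1]$, and

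$$\operatorname{tr}_B\big[(\mathbb 1\otimes\Lambda)\Gamma^{-1}(\mathbb 1\otimes\Lambda)\big]\le q\mathbb 1.\tag{9}$$

Then $\mathcal N$ is $(1-q)$-limited with reference state $\Lambda/q$ and $d_{A'}d_B$ terms.

*Proof:* Take a spectral decomposition

$$\Gamma^{-1/2}(\mathbb 1\otimes\Lambda)\Gamma^{-1/2}=\sum_k\theta_kP_k$$

with rank-one projectors summing to $\mathbb 1$. Let $\mathcal N_k$ have Choi matrix $\Gamma_k=\Gamma^{1/2}P_k\Gamma^{1/2}$. Then

$$\sum_k\Gamma_k=\Gamma,\quad\sum_k\theta_k\Gamma_k=\mathbb 1\otimes\Lambda,\quad\sum_k\theta_k^2\Gamma_k=(\mathbb 1\otimes\Lambda)\Gamma^{-1}(\mathbb 1\otimes\Lambda).$$

Since $\mathcal N_k^\dagger(\mathbb 1)=(\operatorname{tr}_B\Gamma_k)^T$, (4) follows. ∎

Fix an operation of Alice and one of Bob, with induced channels $\mathcal N$ and $\mathcal N'$. Assume for now that both Choi matrices are positive definite.

**Step 1: choice of $\Lambda$.** Let $\Gamma$ be the Choi matrix of $\mathcal N$ and $G=\Gamma^{-1}$. For a state $\rho$ on $A'$, put

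$$S(\rho)=\operatorname{tr}_{A'}[(\rho\otimes\mathbb 1)G]>0.$$

Let $\rho_*$ minimize $\operatorname{tr}[S(\rho)^{-1}]$, and define

$$\Lambda=S(\rho_*)^{-1},\qquad q_1=\operatorname{tr}\Lambda.$$

The derivative of the objective at $\rho_*$ in the direction $\rho-\rho_*$ is $q_1-\operatorname{tr}[\Lambda S(\rho)\Lambda]$. It is nonnegative for every state $\rho$, which is exactly (9) with $q=q_1$. Define $q_2$ from $\mathcal N'$ in the same way.

A change of basis of $A'$ conjugates $\Gamma$ by a unitary on its first factor. We may therefore assume $\rho_*=\operatorname{diag}(\mu_r)$. In terms of blocks acting on $B_I$,

$$\sum_r\mu_rG_{rr}=\Lambda^{-1},\qquad\sum_iG_{ri}\Gamma_{ij}=\delta_{rj}\mathbb 1.\tag{10}$$

**Step 2: one vector for each direction.** Append a register to $E$ and define

$$K_{ri}=K_i\otimes|r\rangle,\qquad K=\sum_r\sqrt{\mu_r}\,K_{rr},\qquad X_{ri}=\sqrt{\mu_r}\,\Lambda G_{ri}.$$

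Define $L_{sj}$, $L$, and operators $Y_{sj}$ on $A_I$ in the same way from Bob's operation. Both $K$ and $L$ are isometries, so $\psi=[K,L]$ is a unit vector. Put

$$g_1=\sum_{r,i}[K_{ri},LX_{ri}],\qquad g_2=\sum_{s,j}[KY_{sj},L_{sj}].$$

Terms with different values of $r$ are orthogonal. By (2), (3), and (10),

$$\|g_1\|^2=\sum_{r,i,j}\mu_r\operatorname{tr}(\Lambda G_{ri}\Gamma_{ij}G_{jr}\Lambda)=\sum_r\mu_r\operatorname{tr}(\Lambda G_{rr}\Lambda)=q_1,$$

$$\langle\psi,g_1\rangle=\sum_{r,i}\mu_r\operatorname{tr}(\Lambda G_{ri}\Gamma_{ir})=q_1.$$

The same calculation applies to $g_2$. Hence $u_a=\psi-g_a$ satisfies

$$\|u_a\|^2=\langle\psi,u_a\rangle=1-q_a,\qquad a=1,2.\tag{11}$$

In particular $q_1,q_2\le1$, so Lemma 4 applies to both channels.

**Step 3: orthogonality.** Let $\tilde K_{ri}=\sqrt{\mu_r}\,\delta_{ri}K-K_{ri}$, and define $\tilde L_{sj}$ likewise. Then $K^\dagger\tilde K_{ri}=0$ and $L^\dagger\tilde L_{sj}=0$. By (10), $\sum_r\sqrt{\mu_r}X_{rr}=\mathbb 1$, and the analogous identity holds for Bob. Bilinearity gives

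$$u_1=\sum_{r,i}[\tilde K_{ri},LX_{ri}],\qquad u_2=\sum_{s,j}[KY_{sj},\tilde L_{sj}].$$

We have $\tilde K_{ri}^\dagger KY_{sj}=0$ and $(LX_{ri})^\dagger\tilde L_{sj}=0$. By Lemma 1(a), every term of the first sum is orthogonal to every term of the second. With (11), this yields

$$0\le\|\psi-u_1-u_2\|^2=q_1+q_2-1.\tag{12}$$

**Step 4: singular Choi matrices.** In general, replace $W$ by the process

$$W_\epsilon=(1-\epsilon)W+\epsilon\mathbb 1/(d_{A_I}d_{B_I}),\qquad 0<\epsilon<1.$$

This mixes each induced channel with the completely depolarizing channel, so Steps 1–3 apply. Let

$$q(\mathcal N)=\limsup_{\epsilon\to0}q_1(\epsilon),\qquad q(\mathcal N')=\limsup_{\epsilon\to0}q_2(\epsilon).$$

Each number depends only on its own channel, and (12) gives $q(\mathcal N)+q(\mathcal N')\ge1$.

Choose a sequence attaining the first upper limit. Pass to a subsequence along which the reference state and the matrices $\Gamma_k$ of Lemma 4 converge, and each $\theta_k$ converges in $[0,\infty]$. Since $\theta_k^2\operatorname{tr}\Gamma_k\le d_{A'}$, a term with $\theta_k\to\infty$ has $\Gamma_k\to0$ and $\theta_k\Gamma_k\to0$. Dropping these terms, the limit satisfies Definition 1. Thus $\mathcal N$ is $(1-q(\mathcal N))$-limited, and likewise for $\mathcal N'$.

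Finally, let $p=1-\inf_{\mathcal N}q(\mathcal N)$, where the infimum is over all induced channels from Alice to Bob. Then $1-q(\mathcal N)\le p$ for every $\mathcal N$, and $1-q(\mathcal N')\le1-p$ for every $\mathcal N'$. ∎

## Appendix B
## Proof of Lemma 2

For $p=1$, (6) is data processing. For $p=0$, (4) and (5) show that $\mathcal N$ is constant, and (6) holds with the convention $0\cdot\infty=0$. Let $0<p<1$. We prove a strengthened Schwarz inequality and insert it in Kosaki's variational formula [22].

Choose a Stinespring isometry $U:A'\to BE$ and orthogonal projectors $P_k$ on $E$, summing to $\mathbb 1$, with $\mathcal N_k^\dagger(X)=U^\dagger(X\otimes P_k)U$. Put

$$\Theta=\sum_k\theta_kP_k,\quad S_0=\Theta U,\quad S_1=(\mathbb 1-\Theta)U,\quad\Delta=q\mathbb 1-U^\dagger\Theta^2U\ge0.$$

Since $U^\dagger\Theta U=q\mathbb 1$, all vectors $a,b$ satisfy

$$\|S_0a+S_1b\|^2=q\|a\|^2+p\|b\|^2-\langle a-b,\Delta(a-b)\rangle.$$

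So the row $(S_0/\sqrt q,\ S_1/\sqrt p)$ is a contraction, that is,

$$S_0S_0^\dagger/q+S_1S_1^\dagger/p\le\mathbb 1.$$

For an operator $X$ on $RB$, let $Y=S_1^\dagger XU/p$ and $Z=\operatorname{tr}_B[(\mathbb 1\otimes\tau)X]$. By (4), $S_0^\dagger XU=qZ\otimes\mathbb 1$. Therefore

$$\mathcal N^\dagger(X^\dagger X)\ge pY^\dagger Y+qZ^\dagger Z\otimes\mathbb 1.\tag{13}$$

The linear maps $X\mapsto Y$ and $X\mapsto Z$ are unital. They preserve adjoints because $\Theta$ commutes with $X$.

For $t>0$, define

$$\Phi_t(\rho,\sigma)=\min_X\big\{\operatorname{tr}\rho X^\dagger X+t\operatorname{tr}\sigma(\mathbb 1-X)(\mathbb 1-X)^\dagger\big\}.$$

Let $(r_i,e_i)$ and $(s_j,f_j)$ be the eigenpairs of $\rho$ and $\sigma$. Minimizing over each entry $\langle f_j,Xe_i\rangle$ gives

$$\Phi_t=\sum_{i,j}|\langle f_j,e_i\rangle|^2\frac{t\,r_is_j}{r_i+ts_j},$$

with $0/0=0$. Direct integration then gives

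$$D(\rho\|\sigma)\ln2=\int_0^\infty\Big(\frac1{1+t}-\frac{\Phi_t(\rho,\sigma)}t\Big)dt.\tag{14}$$

Applying (13) to $X$ and to $(\mathbb 1-X)^\dagger$, we obtain

$$\Phi_t(\mathcal N(\rho),\mathcal N(\sigma))\ge p\,\Phi_t(\rho,\sigma)+q\,\Phi_t(\rho_R,\sigma_R).$$

Now (14) proves (6).

For (7), use $RF$ as the reference system and take $\sigma=\rho_R\otimes\rho_{FA'}$. This gives $I(R;FB)\le pI(R;FA')+qI(R;F)$. Subtract $I(R;F)$ from both sides. ∎

## Appendix C
## Proof of Lemma 3

We need two preliminary facts. First, if $\beta=\sum_k\beta_k$ with $\beta_k\ge0$, and $\sigma\ge\sum_kc_k\beta_k$ with $c_k>0$, then

$$D(\beta\|\sigma)\le-\sum_k(\operatorname{tr}\beta_k)\log c_k.\tag{15}$$

This follows from operator monotonicity of the logarithm and from joint convexity and homogeneity of $D$.

Second, for $s\ge4$ and $\xi\le1$,

$$-\ln(1-\xi+\xi^2/s)\le\xi+c\,\xi^2,\qquad c=\ln s-1>0.\tag{16}$$

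To see this, let $f$ be the right side minus the left side. Then $f(0)=f(1)=0$, and

$$(1-\xi+\xi^2/s)f'(\xi)=\xi g(\xi),$$

where

$$g(\xi)=(2c-1+2/s)+(1/s-2c)\xi+(2c/s)\xi^2.$$

For $s\ge4$, we have $g(0)=2\ln s-3+2/s>0$ and $g(1)=(2\ln s+1)/s-1<0$. The convex quadratic $g$ thus has one root $\xi_0\in(0,1)$ and one root above $1$. So $f$ decreases on $(-\infty,0]$, increases on $[0,\xi_0]$, and decreases on $[\xi_0,1]$, which proves (16).

By (5) and (16), every input state $\rho$ satisfies

$$-\sum_k\operatorname{tr}[\mathcal N_k(\rho)]\,\log(\theta_k+\xi_k^2/s)\le p\log s.\tag{17}$$

**Part (a).** We first prove the bound with $d=d_{B_I}$, which is trivial for $d=1$. Let $d\ge2$ and $\beta_k=\mathcal N_k(\rho_{RA'})$. The positive operator $\gamma=\sum_k\xi_k^2\beta_k$ has $\gamma_R\le p\rho_R$ by (5). Hence

$$\gamma\le d\,\gamma_R\otimes\mathbb 1\le dp\,\rho_R\otimes\mathbb 1.$$

Together with (4), this gives

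$$\sum_k(\theta_k+\xi_k^2/d^2)\beta_k\le\rho_R\otimes(q\tau+p\mathbb 1/d).$$

For every state $\sigma$, we have $I(R;B_I)\le D(\mathcal N(\rho)\|\rho_R\otimes\sigma)$. Thus (15) and (17), with $s=d^2$, give $I(R;B_I)\le2p\log d$.

For the bound with $d_{A_O}$, extend Alice's operation by a register $T$ with $d_{A_O}^2$ values, which selects a Weyl unitary to be applied to $A_O$. The extended operation induces a $p$-limited channel, by Theorem 1. When $T$ selects the identity, the output is $\mathcal N(\rho)$. When $T$ is uniform, $J_{K_i,K_j}$ is averaged to $\delta_{ij}J_0$, so the output is $\rho_R\otimes\sigma$ for a fixed state $\sigma$. These two inputs have relative entropy $2\log d_{A_O}$ and the same marginal on $R$. By (6), $I(R;B_I)\le2p\log d_{A_O}$.

**Part (c).** We compare the channel with a completely positive map whose outputs lie below a fixed operator, as in [23]. For $\mathbf k=(k_1,\ldots,k_n)$, let

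$$\beta_{\mathbf k}=\Big(\bigotimes_i\mathcal N_{i,k_i}\Big)(\rho),\qquad c_{\mathbf k}=\prod_i(\theta_{i,k_i}+\xi_{i,k_i}^2/s).$$

Expanding the product and using (4),

$$\sum_{\mathbf k}c_{\mathbf k}\beta_{\mathbf k}=\sum_{\mathcal T\subseteq\{1,\ldots,n\}}s^{-|\mathcal T|}\gamma_{\mathcal T}\otimes\bigotimes_{i\notin\mathcal T}q\tau_i,$$

where $\gamma_{\mathcal T}=\big(\bigotimes_{i\in\mathcal T}\sum_k\xi_{i,k}^2\mathcal N_{i,k}\big)(\rho_{\mathcal T})\ge0$. By (5), $\operatorname{tr}\gamma_{\mathcal T}\le p^{|\mathcal T|}$, so $\gamma_{\mathcal T}\le p^{|\mathcal T|}\mathbb 1$. The sum is therefore at most $\bigotimes_i(q\tau_i+p\mathbb 1/s)$. Apply (15), and then (17) to each position.

**Part (b).** The case $d=1$ is trivial, so let $d\ge2$. Diagonalizing each $\mathcal N_k(\rho)$, write $\mathcal N(\rho)=\sum_l\pi_l\omega_l$ with pure states $\omega_l$. Each term inherits a number $\theta_l$, and

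$$\sum_l\pi_l\theta_l\omega_l=q\tau,\qquad\sum_l\pi_l\theta_l^2\le\sum_l\pi_l\theta_l.$$

Keep $\omega_l,\theta_l$ fixed, and let $\pi$ range over the polytope of probability vectors satisfying the last inequality. For each such $\pi$, redefine

$$\beta=\sum_l\pi_l\omega_l,\quad\Lambda=\sum_l\pi_l\theta_l\omega_l,\quad q=\operatorname{tr}\Lambda,\quad p=1-q.$$

Here $q\le1$, because $q^2\le\sum_l\pi_l\theta_l^2\le q$. The function

$$D(\beta\|\Lambda+p\mathbb 1/d)-p\log d$$

is convex in $\pi$, so it suffices to show that it is nonpositive at every vertex. The polytope is a simplex cut by one half-space, so a vertex has at most two nonzero entries.

Fix a vertex. The case $q=0$ is immediate. If $q=1$, then $\theta_l=1$ on the support of $\pi$, so $\Lambda=\beta$ and the function is zero. Otherwise, put $\tau=\Lambda/q$ and $\nu=(\beta-\Lambda)/p$. If $\nu\ge0$, joint convexity gives

$$D(q\tau+p\nu\|q\tau+p\mathbb 1/d)\le pD(\nu\|\mathbb 1/d)\le p\log d.$$

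This covers the case where $\beta$ has rank one.

In the remaining case, $\beta$ has rank two and $\nu\not\ge0$. Work on the support of $\beta$, with projector $P$. The two pure states have linearly independent vectors, so $\Lambda\beta^{-1}\Lambda=\sum_l\pi_l\theta_l^2\omega_l$. Hence $\operatorname{tr}(\tau\beta^{-1}\tau)\le1/q$.

Let $z,y$ be the Bloch vectors of $\tau,\nu$, so that $|z|\le1<|y|$. If a state $\beta'>0$ has Bloch vector $qz+py'$, then

$$\operatorname{tr}(\tau\beta'^{-1}\tau)=1+\frac{p^2|y'-z|^2}{1-|qz+py'|^2},$$

$$|qz+py'|^2=q|z|^2+p|y'|^2-pq|y'-z|^2.$$

It follows that

$$\operatorname{tr}(\tau\beta'^{-1}\tau)\le1/q\iff q|z|^2+p|y'|^2\le1.\tag{18}$$

The right condition holds for $y'=y$, and hence also for $y'=-y$. Since $y\ne-z$, we have $|qz-py|^2\le1-pq|y+z|^2<1$. Thus

$$\beta_1=q\tau+p\nu,\qquad\beta_2=q\tau+p(P-\nu)$$

are both positive definite on the support and satisfy (18). By Lemma 4 with a one-dimensional input, the channels preparing them are $p$-limited with reference state $\tau$. So are the channels preparing $\beta_j=q\tau+p|j\rangle\langle j|$ for $j=3,\ldots,d$, where the $|j\rangle$ form an orthonormal basis of $\ker P$.

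Combining these decompositions shows that the channel which measures $j\in\{1,\ldots,d\}$ and prepares $\beta_j$ is $p$-limited. It maps $j=1$ to $\beta$ and the uniform input to $q\tau+p\mathbb 1/d$. By (6),

$$D(\beta\|q\tau+p\mathbb 1/d)\le p\log d.$$

∎
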